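# THE COMPLETE SET OF EXACT ONE-LOOP IMPRINTS OF HIGH SCALE PHYSICS ON THE SUPERPARTICLE MASS SPECTRUM

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find all the algebraic relations that a high scale boundary condition can impose on the running soft supersymmetry breaking parameters of the MSSM. We use the one-loop renormalization group equations, with the top, bottom and tau Yukawa couplings all retained. We prove that *i*) the fourteen known invariants are complete, even if new ones may be built with roots, exponentials, logarithms and quadratures, *ii*) the sum rules of any model that leaves the overall size of the Yukawa couplings free reduce to relations among these invariants, with exactly two exceptions, and *iii*) in the exceptions, the $A$-parameters, or these together with three sums of scalar masses, take the form found in mirage mediation. Previous evidence for *i*) came from inspection of the $\beta$ functions and from computer searches of bounded degree. Our proof follows the couplings around the Landau poles in the complex plane. We obtain the exact number of sum rules for supergravity, grand unified, anomaly-mediated and string models, and identify high scale assumptions that no sum rule can test.

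## I. INTRODUCTION

The soft supersymmetry breaking (SSB) parameters of the Minimal Supersymmetric Standard Model (MSSM) carry information about scales that no collider can reach. To extract it, one usually assumes:

- that the MSSM is valid up to some scale, at which the underlying theory supplies a boundary condition for the renormalization group equations (RGEs);
- that the SSB parameters are real and flavour diagonal, with degenerate first and second generation scalars;
- that the only Yukawa couplings that matter are $f_t$, $f_b$ and $f_\tau$.

Within this framework, Baer, Díaz, Quintana and Tata [1] surveyed many proposals for high scale physics and displayed their effects through sample spectra. A sample spectrum belongs to one point of a model. A sharper imprint is a *sum rule*, an algebraic relation that holds at every point of the model and at every scale.

Two sources of sum rules are known. The first is the set of one-loop invariants developed by Demir [2] and by Carena, Draper, Shah and Wagner [3]. Apart from those containing $\mu$ or $B$, there are fourteen, and Hetzel and Beenakker [4] used them to derive sum rules for many models.¹ The second is the closed-form solution for mirage mediation found by Choi, Jeong and Okumura [7], which contains anomaly mediation [8] as a limit. For general boundary conditions the RGEs have been solved only iteratively [9].

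It has not been proved that these sources are the only ones. Reference [4] argues that its list of invariants is maximal by examining which terms in the $\beta$ functions can cancel. Reference [5] searches by computer through candidates of bounded degree. Neither method excludes a complicated invariant, and we show in Sec. III A that one does appear when $f_t=f_b=0$. Moreover, a list of invariants does not determine the sum rules, since the mirage relations follow from none of the fourteen.

In this paper we settle both questions at one loop. We

1. prove that there is no further invariant in closed form,
2. classify the sum rules of every high scale model that does not fix the size of the Yukawa couplings, and
3. count these sum rules for several of the models of Ref. [1].

The results are stated in Sec. II D and proved in Secs. III–V. The use of monodromy, and of lowest-order terms, to exclude invariants goes back to Ziglin [10]. Its extensions to higher variations are developed in Ref. [11]. What is new here is the calculation for the MSSM and the classification that follows from it.

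¹ *Some invariants extend to two loops [5]. All-loop invariants built from $\mu$ and the determinants of the full Yukawa matrices are given in Ref. [6].*

## II. THE ONE-LOOP EQUATIONS AND THEIR EXACT CONSEQUENCES

### A. The parameter space

There are 24 parameters: $x_r=g_r^2$ and $M_r$ for $r=1,2,3$, then $y_k=f_k^2$ and $A_k$ for $k=t,b,\tau$, and twelve scalar masses $m_i^2$. We omit $\mu$ and $B$, which do not feed back and are fixed by electroweak symmetry breaking. With $t=\ln Q/8\pi^2$ and $\mathcal D=d/dt$, the RGEs are

$$\mathcal Dx_r=b_rx_r^2,\qquad \mathcal DM_r=b_rx_rM_r, \tag{2.1}$$

$$\mathcal Dy_k=\gamma_ky_k,\qquad \gamma_k=\sum_la_{kl}y_l-\sum_rc_{kr}x_r, \tag{2.2}$$

$$\mathcal DA_k=\sum_la_{kl}y_lA_l+\sum_rc_{kr}x_rM_r, \tag{2.3}$$

$$\mathcal Dm_i^2=\sum_k\nu_{ik}y_k(\Sigma_k+A_k^2)-4\sum_rC_r(i)x_rM_r^2+\tfrac35Y_ix_1S. \tag{2.4}$$

Here $b_r=(\frac{33}{5},1,-3)$, the $C_r(i)$ are Casimirs, $S={\rm Tr}(Ym^2)$, and

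$$a=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}. \tag{2.5}$$

The vectors $\nu_k$ vanish on the light generations. On $(Q_3,U_3,D_3,L_3,E_3,H_u,H_d)$ they are

$$\nu_t=(1,2,0,0,0,3,0),\quad \nu_b=(1,0,2,0,0,0,3),\quad \nu_\tau=(0,0,0,1,2,0,1).$$

The quantity $\Sigma_k$ is the sum of the squared masses of the three scalars in the coupling $f_k$. It obeys

$$\mathcal D\Sigma_k=\sum_la_{kl}y_l(\Sigma_l+A_l^2)-2\sum_rc_{kr}x_rM_r^2. \tag{2.6}$$

### B. The fourteen invariants

Choose the origin of $t$ so that $t=-1/(b_1x_1)$. The quantities

$$t_r=t+\frac1{b_rx_r},\qquad \sigma_r=\frac{M_r}{b_rx_r} \tag{2.7}$$

are invariant. The $t_r$ are the Landau poles. Since $t_1=0$, this gives five invariants.

Next, $\mathcal DS=b_1x_1S$, so $S/x_1$ is invariant. The combinations

$$\tilde m_i^2=m_i^2+2\sum_r\frac{C_r(i)}{b_r}M_r^2-\frac{Y_i}{11}S \tag{2.8}$$

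run only through the first term of Eq. (2.4). Hence $\sum_iq_i\tilde m_i^2$ is invariant whenever $q$ is orthogonal to the three $\nu_k$. There are nine such $q$, but ${\rm Tr}(Y\tilde m^2)$ vanishes identically. With $S/x_1$ we thus have nine scalar invariants.

We write $\zeta$ for all fourteen invariants [3]. At given $x_r$ and $M_r$, they determine the $m_i^2$ up to a combination of the $\nu_k$. The $\Sigma_k$ fix that combination, because $\det a=122\neq0$. Therefore $(\zeta,t,y,A,\Sigma)$ are coordinates on the parameter space.

We call a point *physical* if it is real, with $x_r>0$, $y_k>0$ and $33g_1^2>5g_2^2$. The measured couplings satisfy the last inequality by a wide margin. At physical points $t_3<t<t_1<t_2$, so that

$$\kappa\equiv\frac{t_2-t_1}{t_1-t_3}>0. \tag{2.9}$$

Exact gauge coupling unification corresponds to $\kappa=7/4$.

### C. Spurions and the mirage relations

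We use the real form of the spurion substitution [9,12]. Equations (2.1)–(2.3) and (2.6) say precisely that

$$x_r(\epsilon)=\frac{x_r}{1+\epsilon M_r},\qquad y_k(\epsilon)=y_k\exp\left(\epsilon A_k+\tfrac12\epsilon^2\Sigma_k\right) \tag{2.10}$$

obey the RGEs of $x_r$ and $y_k$ through order $\epsilon^2$. The poles move to $t_r(\epsilon)=t_r+\epsilon\sigma_r$.

The derivative of $\kappa(\epsilon)$ at $\epsilon=0$ vanishes if and only if $\sigma_r=M_0t_r+\beta$ for some $M_0$ and $\beta$. Equivalently,

$$M_r=M_0+\hat m\,b_rx_r,\qquad \hat m=M_0t+\beta. \tag{2.11}$$

We call this the *mirage condition*. When it holds, $\kappa(\epsilon)$ is constant. Any solution $y(t)$ then gives a solution $y(t')/(1+\epsilon M_0)$ of the deformed equations, with $t'=t-\epsilon\hat m/(1+\epsilon M_0)$. Expanding in $\epsilon$ gives the known exact solution [7]

$$A_k^*=-M_0-\hat m\gamma_k,\qquad \Sigma_k^*=M_0^2+2M_0\hat m\gamma_k+\hat m^2\,\mathcal D\gamma_k. \tag{2.12}$$

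Anomaly mediation is the case $M_0=0$, with $\hat m=m_{3/2}/16\pi^2$.

### D. The classification

By a *model* we mean a connected real-analytic family of physical boundary values. It may result from running above $M_{GUT}$, from thresholds, or from any other calculation. We make one assumption:

> **(Y)** For each allowed set of gauge couplings, the allowed values of $(y_t,y_b,y_\tau)$ include a segment of a ray through the origin.

This holds if the Yukawa couplings are independent. It also holds under exact $b$-$\tau$ or $t$-$b$-$\tau$ unification with a free common value.

A *sum rule* is a polynomial in the 24 parameters and the $1/x_r$ that vanishes on all trajectories of the model. Let $W$ be the complex variety defined by all the sum rules. It is irreducible and RG invariant. The number of independent sum rules is its codimension. Let $Z$ be the Zariski closure of the set of values taken by $\zeta$.

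**Result 1.** *Every invariant that can be built from the 24 parameters by algebraic operations, exponentials and quadratures is a function of $\zeta$.*

**Result 2.** *For every model satisfying (Y), exactly one of the following holds.*

- *Class 0: $W$ is defined by $\zeta\in Z$ alone.*
- *Class I: the mirage condition holds on $Z$, and $W$ is defined by $\zeta\in Z$ and $A_k=A_k^*$.*
- *Class II: the mirage condition holds on $Z$, and $W$ is defined by $\zeta\in Z$, $A_k=A_k^*$ and $\Sigma_k=\Sigma_k^*$.*

*The numbers of independent sum rules are $14-\dim Z$, $17-\dim Z$ and $20-\dim Z$, respectively.*

## III. EVOLUTION AROUND THE LANDAU POLES

An algebraic relation that holds along real trajectories also holds along their continuations to complex $t$. It is therefore preserved by evolution around closed contours. In this section we compute that evolution for small Yukawa couplings, at fixed physical $\zeta$. The $t_r$ are understood to depend on $\epsilon$.

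### A. Coordinates attached to the hypercharge pole

Put

$$s=\frac{t_1-t}{t_1-t_3},\qquad y_k=-\frac{E_k(s)\,u_k}{t_1-t_3},$$

where

$$E_t=s^{\frac{13}{99}}(s+\kappa)^3(1-s)^{-\frac{16}9},\quad E_b=s^{\frac7{99}}(s+\kappa)^3(1-s)^{-\frac{16}9},\quad E_\tau=s^{\frac3{11}}(s+\kappa)^3. \tag{3.1}$$

The exponents are the ratios $c_{kr}/b_r$. Equation (2.2) becomes $du_k/ds=u_k\sum_la_{kl}E_lu_l$. This is the flow of the vector field

$$\sum_lE_l(s)V_l,\qquad V_l=u_l\sum_ka_{kl}\theta_k,\qquad \theta_k=\frac{\partial}{\partial\ln u_k}. \tag{3.2}$$

We shall need

$$F(s)=\int_0^sE_\tau\,ds=s^{\frac{14}{11}}P(s), \tag{3.3}$$

where $P$ is a cubic with positive coefficients, whose $s^3$ coefficient is independent of $\kappa$. If $f_t=f_b=0$, then $1/u_\tau+4F$ is constant. This is the additional algebraic invariant mentioned in Sec. I.

The $E_l$ are integrable at $s=0$. For small $v$, Picard iteration therefore gives a solution with $u(0)=v$. Near $s=0$ it is a convergent series in $s$ and the three products $v_ls^{1+c_{l1}/b_1}$.

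Fix a physical $t_0$. Then $y_k(t_0)$ equals $v_k$ times a non-vanishing analytic function of $v$ and $\epsilon$, so the $v_k$ are coordinates near $y=0$. Write

$$\ln v_k(\epsilon)=z_k+\epsilon\alpha_k+\tfrac12\epsilon^2\chi_k. \tag{3.4}$$

The variables $(\alpha,\chi)$ replace $(A,\Sigma)$ through an invertible triangular transformation, whose coefficients are analytic at $y=0$. If the mirage condition holds, the solution (2.12) has $v$ independent of $\epsilon$. In that case $A=A^*$ means $\alpha=0$, and $(A,\Sigma)=(A^*,\Sigma^*)$ means $\alpha=\chi=0$.

By the form of the Picard series, evolution once around $s=0$ is exactly the linear map

$$h:\ (v_t,v_b,v_\tau)\mapsto(\omega^{13}v_t,\ \omega^7v_b,\ \omega^{27}v_\tau),\qquad \omega=e^{2\pi i/99}. \tag{3.5}$$

From now on, vector fields are written in the variables $v$.

### B. A contour around two poles

Let $\Phi$ be the evolution along the Pochhammer contour, the commutator of loops around $s=0$ and $s=1$. The $E_l$ and $F$ return to their original branches on this contour. Thus $\Phi_k=v_k(1+O(v))$, and $\Phi$ depends on $\epsilon$ only through $\kappa$. It has a formal logarithm, a vector field of the form $\xi=\sum_k\xi_k\theta_k$ with $\xi_k=O(v)$.

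To compute it, remove $V_\tau$ from Eq. (3.2) by the change of variables $\exp(FV_\tau)$, which is the identity at $s=0$. Since $[V_\tau,V_t]=0$, the remaining vector field is

$$E_tV_t+E_b\sum_{j\ge0}\frac{F^j}{j!}U_j,\qquad U_0=V_b,\quad U_{j+1}=[V_\tau,U_j].$$

It is of first order in $(v_t,v_b)$. Hence

$$\log\Phi=\Pi_tV_t+\sum_{j\ge0}\frac{\Pi_j}{j!}U_j+\ldots,\qquad \Pi_t=\oint E_t\,ds,\quad \Pi_j=\oint E_bF^j\,ds, \tag{3.6}$$

where the omitted terms are at least quadratic in $(v_t,v_b)$.

Each $V_l$ satisfies

$$\sum_k(\theta_k+\rho_k)\,\xi_k=0,\qquad \rho=-\tfrac1{61}(57,24,55). \tag{3.7}$$

In other words, each $V_l$ preserves the volume $v^\rho\,d^3\ln v$. So does $\Phi$, and therefore $\log\Phi$ also satisfies Eq. (3.7).

### C. Two properties of the contour integrals

*The integrals $\Pi_t$ and $\Pi_j$ do not vanish for $\kappa>0$.* Each integrand is a combination, with positive coefficients, of terms $s^{p-1}(1-s)^{-16/9}$. The exponents $p$ exceed 1, are not integers, and differ by integers. Pochhammer's formula gives

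$$\oint s^{p-1}(1-s)^{-\frac{16}9}ds=(1-e^{2\pi ip})(1-e^{-14\pi i/9})\,\frac{\Gamma(p)\Gamma(-\frac79)}{\Gamma(p-\frac79)}. \tag{3.8}$$

The prefactor is non-zero and common to all the terms. The ratio of $\Gamma$ functions is always negative, so there is no cancellation. In particular, $\Pi_j$ is a $\kappa$-independent constant times the real number $q_j=\int_0^1E_bF^jds<0$. Here and below, integrals that diverge at $s=1$ are defined by continuation in the exponent of $1-s$.

*For every $\kappa>0$, the seven numbers $\partial_\kappa\ln q_j$, $j=0,\ldots,6$, are not an affine function of $j$.* Write $E_b=\phi F'$, with $\phi=s^{-20/99}(1-s)^{-16/9}$. Integration by parts gives

$$(j+1)q_j=-\int\phi'F^{j+1}ds,\qquad \partial_\kappa q_j=-\int\phi'F^j\,\partial_\kappa F\,ds.$$

Suppose that $\partial_\kappa q_j=[\eta_0+\eta_1(j+1)]q_j$ for $j\le6$, with $\eta_0$ and $\eta_1$ real. Then

$$\int_0^1F^j\psi\,ds=0\quad(j=0,\ldots,6),\qquad \psi=\phi'(\partial_\kappa F-\eta_1F)+\eta_0\phi F'. \tag{3.9}$$

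Using $\phi'/\phi=(196s-20)/[99s(1-s)]$, we find $\psi=s^{7/99}(1-s)^{-25/9}\Theta(s)$, where

$$\Theta=\tfrac1{99}(196s-20)(\partial_\kappa P-\eta_1P)+\eta_0(1-s)(s+\kappa)^3. \tag{3.10}$$

The function $[F(1)-F]^2\psi$ is integrable in the ordinary sense. By Eq. (3.9), it is orthogonal to every polynomial in $F$ of degree at most 4.

Now $\Theta$ has degree at most 4, and $F$ is strictly increasing. We may therefore choose a polynomial in $F$, of degree at most 4, that changes sign exactly where $\Theta$ does. The resulting integrand has one sign and zero integral, so $\Theta\equiv0$.

Setting $s=5/49$ gives $\eta_0=0$, and hence $\partial_\kappa P=\eta_1P$. The $s^3$ term gives $\eta_1=0$. This is impossible, because $P$ depends on $\kappa$.

It follows that, at every $\kappa>0$, at least one of the ratios

$$\lambda_j=\frac{\Pi_j\,\Pi_0^{\,j-1}}{\Pi_1^{\,j}},\qquad 2\le j\le6, \tag{3.11}$$

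has a non-zero derivative with respect to $\kappa$.

## IV. THE ALGEBRA GENERATED BY CLOSED CONTOURS

Let $\mathfrak g$ be the smallest complex Lie algebra that contains $\log\Phi$ and is stable under $h$. We work modulo $\epsilon^3$. All its elements satisfy Eq. (3.7), and they are independent of $\epsilon$ if the mirage condition holds. We now show that their first and second derivatives obey no other linear constraint.

### A. Leading terms

Write $(\mathbf n;H)$ for the field $v^{\mathbf n}\sum_kH_k\theta_k$, with $H$ a constant vector. Equation (3.7) then reads $H\cdot(\mathbf n+\rho)=0$, and

$$[(\mathbf m;G),(\mathbf n;H)]=\big(\mathbf n+\mathbf m;\ (\mathbf n\cdot G)H-(\mathbf m\cdot H)G\big). \tag{4.1}$$

In this notation,

$$V_t=(100;\,6,1,0),\quad V_b=(010;\,1,6,3),\quad V_\tau=(001;\,0,1,4),\quad U_1=(011;\,1,3,-9).$$

The step from $U_j$ to $U_{j+1}$ multiplies the first component of the vector by $1+4j$, so no $U_j$ vanishes.

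Give $(v_t,v_b,v_\tau)$ the weights $(7,7,1)$, and call the lowest-weight part of a field its *leading term*. The only terms of weight below 14 in Eq. (3.6) are $V_t,U_0,\ldots,U_6$. Their monomials transform under $h$ by the powers

$$13,\ 7,\ 34,\ 61,\ 88,\ 16,\ 43,\ 70$$

of $\omega$, which are all different. Since $h$ has finite order, the projections of $\log\Phi$ onto its eigenspaces lie in $\mathfrak g$. Each of these eight terms is therefore the leading term of an element of $\mathfrak g$.

Now rescale $(v_t,v_b,v_\tau)$ by the non-zero factors $(\Pi_t,\Pi_0,\Pi_1/\Pi_0)$. This only shifts $\alpha$ and $\chi$, and there is no shift in the mirage case. The leading terms become

$$V_t,\qquad V_b,\qquad U_1,\qquad \lambda_j\big(\kappa(\epsilon)\big)\,U_j\quad(2\le j\le6). \tag{4.2}$$

A non-zero commutator of leading terms is again a leading term.

For a function $f(\epsilon)$, say that $\mathbf n$ is *$f$-full* if $f\cdot(\mathbf n;H)$ is a leading term for every non-zero $H$ orthogonal to $\mathbf n+\rho$. From Eq. (4.1),

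$$[V_t,U_1]=(111;\,-5,2,-9),\qquad [V_b,[V_t,U_1]]=(121;\,-52,8,-96),$$

$$[V_b,U_1]=(021;\,6,9,-90),\qquad [V_t,[V_b,U_1]]=(121;\,-24,12,-180). \tag{4.3}$$

The two vectors in degree $(1,2,1)$ are independent, so this degree is 1-full.

The map $H\mapsto(\mathbf n\cdot G)H-(\mathbf m\cdot H)G$ is injective when

$$\mathbf n\cdot G\neq0\qquad{\rm and}\qquad(\mathbf n-\mathbf m)\cdot G\neq0. \tag{4.4}$$

Under these conditions, commutation with a leading term $f_1\cdot(\mathbf m;G)$ takes an $f$-full degree $\mathbf n$ to an $ff_1$-full degree $\mathbf n+\mathbf m$.

For $V_t$ and $V_b$, the conditions (4.4) hold whenever $n_t\ge1$, $n_b\ge2$ and $n_\tau=1$. All these degrees are therefore 1-full. For $U_1$, the conditions exclude only two lines in each plane of constant $n_\tau$. By induction, the 1-full degrees are Zariski dense in every plane $n_\tau=1,2,\ldots$, and hence in $\mathbb C^3$.

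If the mirage condition fails, then $\kappa'(0)\neq0$. By Sec. III C, one of the $\lambda_j$, which we call $\lambda$, has $d\lambda/d\epsilon\neq0$ at $\epsilon=0$. Commuting once or twice with $\lambda U_j$ excludes only finitely many planes. The $\lambda$-full and the $\lambda^2$-full degrees are thus also Zariski dense.

### B. The span of the derivatives

The *jet* of $\xi$ is the list of its components and their first and second derivatives with respect to $z$ and $\epsilon$, at $\epsilon=0$. It has 45 entries. Equation (3.7) and its four first derivatives impose five linear conditions. For an $\epsilon$-independent field there are 30 entries and four conditions.

Let $\hat K$ be the field of fractions of the formal power series ring $\mathbb C[[v]]$. We claim:

> *The $\hat K$-span of the jets of $\mathfrak g$ consists of all solutions of these conditions. It has dimension 40 if the mirage condition fails, and 26 if it holds.*

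A linear form with constant coefficients, evaluated on the jet of $f\cdot(\mathbf n;H)$, gives

$$v^{\mathbf n}\sum_{p=0}^2f^{(p)}(0)\,R_p(\mathbf n)\cdot H, \tag{4.5}$$

where $R_p$ is a vector of polynomials of degree at most $2-p$. The $R_p$ determine the form.

Suppose that the form vanishes on all the leading terms just constructed. By Zariski density, $\sum_pf^{(p)}(0)R_p(\mathbf n)$ is parallel to $\mathbf n+\rho$ for all $\mathbf n$, for each of $f=1,\lambda,\lambda^2$. The Wronskian of these three functions is $2(d\lambda/d\epsilon)^3\neq0$, so each $R_p$ is separately parallel to $\mathbf n+\rho$. Thus $R_p$ is $\mathbf n+\rho$ times a polynomial of degree at most $1-p$. These are exactly the combinations of the five conditions. In the mirage case the same argument applies with $R_0$ alone.

The jets of the leading terms therefore have rank 40, or 26. Differentiation preserves weights, so a non-zero minor formed from leading terms is the lowest-weight part of the corresponding minor for the full fields. The jets of $\mathfrak g$ have at least the same rank, and Eq. (3.7) prevents a larger one. This proves the claim.

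## V. RELATIONS PRESERVED BY THE EVOLUTION

### A. Fixed values of the invariants

It is useful to add an auxiliary vector $w$, dual to variations of $\ln y$, with

$$\mathcal Dw_l=-\sum_kw_ka_{kl}y_l. \tag{5.1}$$

Fix a physical $\zeta$, and let $K=\mathbb C(t,y)$. Let $J$ be an ideal of $K[A,\Sigma,w]$ with $\mathcal DJ\subset J$, and let $X$ be its zero set over the algebraic closure of $K$. We show the following.

- **(a)** *If the mirage condition fails, $X$ is empty, the whole space, or $\{w=0\}$.*
- **(b)** *If the mirage condition holds and the generators of $J$ do not involve $w$, then $X$ is empty, the whole space, $\{A=A^*\}$, or $\{A=A^*,\ \Sigma=\Sigma^*\}$.*

Assign dimension 1 to $A$ and $w$, and dimension 2 to $\Sigma$. Let $J_e$ be the part of $J$ of dimension at most $e$, with $e$ large enough that $J_e$ generates $J$. It is a finite-dimensional vector space over $K$, stable under $\mathcal D$.

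Along a solution, a basis of $J_e$ obeys a closed linear differential equation. Its span is therefore carried into itself by the evolution, and by analytic continuation this remains true along complex contours. For generic $t_0$, it follows that $h$ and $\Phi$ preserve $\hat J_e$, the $\hat K$-span of $J_e$ at $t=t_0$.

The elements of $\hat J_e$ with coefficients in $\mathbb C[[v]]$ form a submodule of a finitely generated module. This submodule is closed in the $v$-adic topology, by Krull's theorem. The operator $\Phi^*-1$ raises the order in $v$, so the series for $\log\Phi^*$ converges and preserves the submodule. Hence all of $\mathfrak g$ preserves $\hat J_e$.

By Eq. (3.4), a field $\xi$ acts as

$$\delta z=\xi,\qquad \delta\alpha=L\alpha+\xi_\epsilon,\qquad \delta\chi=L\chi+N(\alpha,\alpha)+2L_\epsilon\alpha+\xi_{\epsilon\epsilon},\qquad \delta w=-L^Tw. \tag{5.2}$$

Here $L$ and $N$ are the first and second derivatives of $\xi$ with respect to $z$, a subscript $\epsilon$ denotes a derivative, and $w$ is referred to the coordinates $z$. This action is linear in the jet, and $\hat K$-linear combinations of these derivations also preserve $\hat J_e$. By Sec. IV B, we may therefore use any jet allowed by Eq. (3.7).

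Take the jets with $\xi=0$. They give vector fields in $(\alpha,\chi,w)$ alone, restricted only by

$${\rm tr}\,L=0,\qquad \sum_kN_{k,kl}=-\sum_k\rho_kL_{kl},\qquad {\rm tr}\,L_\epsilon=-\rho\cdot\xi_\epsilon. \tag{5.3}$$

Every irreducible component of the zero set is tangent to these fields. Its dimension is thus at least their rank at its generic point.

In case (a), $\xi_{\epsilon\epsilon}$ moves $\chi$ arbitrarily and $\xi_\epsilon$ moves $\alpha$ arbitrarily. A traceless $L$ moves any $w\neq0$ in every direction. The rank is 9 where $w\neq0$ and 6 where $w=0$. This leaves only the possibilities listed in (a).

In case (b), we drop $w$ and the $\epsilon$-derivatives. If $\alpha\neq0$, a traceless $L$ moves $\alpha$ in every direction. With $L=0$, the vector $N(\alpha,\alpha)$ is still arbitrary. To see this, choose a basis in which $\alpha=(1,0,0)$, and use the divergence-free quadratic fields

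$$z_1^2\partial_2,\qquad z_1^2\partial_3,\qquad z_1^2\partial_1-2z_1z_2\partial_2.$$

The rank is therefore 6 where $\alpha\neq0$. Where $\alpha=0$ and $\chi\neq0$, the term $L\chi$ gives rank 3. A non-empty zero set must be the whole space, $\{\alpha=0\}$, or $\{\alpha=\chi=0\}$. By Sec. III A, these are the sets listed in (b).

These conclusions hold for all but finitely many $t_0$. The listed sets are linear spaces defined over $K$, so the conclusions hold for $X$ itself.

### B. Invariants built with quadratures

We now prove Result 1. Let $I$ be an invariant lying in a field obtained from the rational functions of the 24 parameters in finitely many steps. Each step adjoins an algebraic function, an integral of a closed one-form whose coefficients have already been obtained, or the exponential of such an integral.

Suppose that $I$ depends on $(y,A,\Sigma)$ at fixed $(\zeta,t)$. Consider the first non-zero vector in the list $\partial I/\partial\Sigma_l$, $\partial I/\partial A_l$, $\partial I/\partial\ln y_l$. Differentiating $\mathcal DI=0$ shows that this vector solves Eq. (5.1).

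Call a non-zero $w$ a *projective solution* if it solves Eq. (5.1) up to a term $\Lambda w$, with $\Lambda$ a scalar. We remove the adjoined functions one at a time, by an argument of Rosenlicht's type [13].

Suppose that a projective solution is algebraic over $\mathcal F(\vartheta)$. Here $\vartheta$ is transcendental over the preceding field $\mathcal F$, and either $\mathcal D\vartheta$ or $\mathcal D\vartheta/\vartheta$ lies in $\mathcal F$. Expand $w$ in descending fractional powers of $\vartheta$, and normalize a component of highest degree to 1. Since $\mathcal D$ does not raise the degree, $\Lambda$ has degree at most zero. The coefficient of $\vartheta^0$ is then a projective solution algebraic over $\mathcal F$.

We end with a projective solution that is algebraic in the 24 parameters. The homogeneous polynomials in $w$ that vanish on it form a $\mathcal D$-stable ideal. At a generic physical $\zeta$, where the mirage condition fails, its zero set consists of finitely many lines over each generic $(A,\Sigma)$. This set has dimension 7, contradicting (a).

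Thus $I$ depends only on $(\zeta,t)$, and $\mathcal DI=0$ removes the dependence on $t$. This proves Result 1.

We also need the following consequence of (a). *At any fixed physical $t_2$ and $t_3$, a rational invariant $I(t,y)$ is constant.* Otherwise $w_l=\partial I/\partial\ln y_l$ would define an invariant set not listed in (a), for any choice of $\sigma_r$ that violates the mirage condition.

### C. Arbitrary boundary conditions

We prove Result 2 in three steps.

*The Yukawa couplings are algebraically independent of the gauge couplings on $W$.* Take the Zariski closure of the projection of $W$ to the variables $(x,y)$. Slice it at an allowed boundary value of $x$, and let $t_0$ be the corresponding value of $t$. By (Y), the slice contains a line through the origin that lies in no coordinate plane. Near the origin the slice is preserved by $h$ and $\Phi$. As in Sec. V A, the ideal that it defines in $\mathbb C[[v]]$ is then preserved by $\mathfrak g$, taken at $\epsilon=0$.

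Now order terms by total degree. The monomials of degree 1 and 2 transform under $h$ by the distinct powers $13,7,27$ and $26,20,40,14,34,54$ of $\omega$. The components of $\log\Phi$ with powers 13, 7 and 34 therefore begin with non-zero multiples of $V_t$, $V_b$ and $U_1$. The determinant $\Delta$ of their coefficients begins with a non-zero multiple of $v_tv_b^2v_\tau$, so it does not vanish identically on the line.

After inverting $\Delta\,y_ty_by_\tau$, the ideal is stable under every $\partial/\partial y_k$. If it contained a non-zero polynomial, it would then contain a non-zero constant, which cannot vanish on the line. The slice is therefore all of $\mathbb C^3$. Evolving in $t$, we obtain the same conclusion at a Zariski dense set of allowed gauge couplings.

*They remain independent when $\zeta$ is fixed.* Let $\mathcal F$ be the subfield of the function field of $W$ generated by $x$ and $y$. By the last statement of Sec. V B, its constants under $\mathcal D$ are the rational functions of $t_2$ and $t_3$. By the first step, $t,y_t,y_b,y_\tau$ are algebraically independent over these constants.

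We use the standard Wronskian lemma [14]: elements of a differential field that are linearly independent over its constants remain so over the constants of any differential extension. Applied to the monomials in $(t,y)$, it shows that $t,y_t,y_b,y_\tau$ are algebraically independent over the field generated by $\zeta$ on $W$.

*Each generic fibre is one of three sets.* The physical values of $\zeta$ are Zariski dense in $Z$. For a generic one, the components of the fibre of $W$ have equal dimension, and each projects onto a dense subset of the $(t,y)$ space. Each component defines a proper $\mathcal D$-stable ideal in $K[A,\Sigma]$.

By (a) and (b), the fibre is the whole $(t,y,A,\Sigma)$ space or one of the two mirage subspaces. Which case occurs is fixed by $\dim W-\dim Z$, which is 10, 7 or 4. In the last two cases the mirage relations hold on a dense subset of $W$, and so on all of $W$. This proves Result 2.

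## VI. SUM RULES FOR SPECIFIC HIGH SCALE MODELS

Result 2 reduces the search for sum rules to a calculation at the boundary. We illustrate this for boundary conditions imposed where $g_1=g_2=g_3=g$, with $g$ free.

The invariants determine $g$, since $t_2-t_1=28/(33g^2)$. They then determine the boundary values of the $M_r$, and those of the $m_i^2$ modulo the $\nu_k$. They contain nothing else. Let $d$ be the dimension of the set of these mass data that the model allows at fixed $g$. Then $\dim Z=d+1$, and the number of independent sum rules is

$$13-d,\qquad 16-d,\qquad 19-d \tag{6.1}$$

in classes 0, I and II. One of the sum rules is gauge coupling unification. The class is found by checking whether Eqs. (2.11) and (2.12) hold identically at the boundary. Results for a selection of models are listed in Table I.

### A. Supergravity and grand unified models

In minimal supergravity (mSUGRA), $M_0=m_{1/2}$ and $\hat m=0$ at the boundary, so $A_k^*=-m_{1/2}$. The model is in class 0 with $d=2$, and it has exactly eleven sum rules. Any prescription for the $A_k$ other than $A_k=-m_{1/2}$ gives the same eleven. No sum rule can therefore test whether the $A$-parameters are universal, or whether $A_0=0$.

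In the $SO(10)$ model with $D$-terms, the first generation masses determine $m_{16}^2$ and $M_D^2$. No non-zero combination of the $\nu_k$ affects the Higgs masses alone, so $m_{10}^2$ is also determined and $d=4$. The nine sum rules are the same whether or not the Yukawa couplings unify. Of the inverted hierarchy conditions $4m_{16}^2=2m_{10}^2=A_0^2$ [15], the first equality gives a further sum rule and the second gives none.

For general $SU(5)$ symmetric masses, note that no non-zero combination of the $\nu_k$ is $SU(5)$ symmetric. Equality of its $Q_3$, $U_3$ and $E_3$ entries forces equal coefficients, and its $D_3$ and $L_3$ entries then differ. All six scalar masses are thus visible, and $d=7$.

At the unification scale, the mirage condition reads

$$5M_1-12M_2+7M_3=0. \tag{6.2}$$

The gaugino mass ratios $(M_1,M_2,M_3)=(-1,-3,2)$, $(-5,3,1)$ and $(10,2,1)$ of the **24**, **75** and **200** models [1] all violate it. These models lie in class 0 for every choice of $A$-parameters and scalar masses.

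### B. Anomaly mediation and dilaton domination

Minimal anomaly mediation has $A_k=A_k^*$ and $\Sigma_k=\Sigma_k^*+3m_0^2$ at the boundary, so it is in class I.² The Yukawa dependent part of its scalar masses is $\hat m^2\sum_k\nu_{ik}\mathcal Dy_k$, which the invariants do not see. Hence $d=2$.

Setting $m_0=0$ moves the model to class II. Dilaton domination, with $A_0=-m_{1/2}$ and $m_0^2=m_{1/2}^2/3$, is also in class II. By Result 2, only class II models allow the third generation and Higgs masses all to be written algebraically in terms of the couplings and invariants.

² *The relative sign of $A_k$ and $M_r$ is the one that goes with Eq. (2.3). Reference [1] prints the anomaly-mediated and dilaton boundary conditions with the opposite relative sign.*

## VII. CONCLUDING REMARKS

We have determined how much of a high scale boundary condition survives one-loop MSSM evolution in exact algebraic form. The fourteen invariants of Refs. [2–4] exhaust those that can be written in closed form. In particular, the RGEs with three Yukawa couplings cannot be reduced to quadratures, as they can when only $f_t$ is kept.

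The only sum rules that do not come from these invariants are the two mirage families. This holds for any boundary condition satisfying (Y), including those produced by running above $M_{GUT}$ or by the decoupling of a right-handed neutrino. Two such models have the same sum rules if and only if they have the same $Z$ and the same class.

The scope of these statements is that of the framework in Sec. I. They concern running parameters, not pole masses, and they do not cover complex phases, flavour mixing, or models that fix the size of the Yukawa couplings. We have not determined which sum rules survive at higher loops. The leading term of a perturbative invariant must, however, be a one-loop invariant, so higher orders cannot supply a new closed-form leading term.

Finally, an assumption that no sum rule tests can still be tested by integrating the RGEs numerically. Our results show when this is unavoidable, as it is for universality of the $A$-parameters in class 0 and for Yukawa coupling unification.

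## TABLES

TABLE I. The exact number of independent one-loop sum rules for boundary conditions imposed at the gauge coupling unification scale. Each count includes the unification relation itself.

| Boundary condition | Free SSB parameters | $d$ | Class | Sum rules |
|---|---|---|---|---|
| General $SU(5)$ symmetric | $m_{1/2}$, six scalar masses, $A_t$, $A_b=A_\tau$ | 7 | 0 | 6 |
| $SO(10)$ with $D$-terms | $m_{1/2},\ m_{16},\ m_{10},\ M_D^2,\ A_0$ | 4 | 0 | 9 |
| mSUGRA | $m_{1/2},\ m_0,\ A_0$ | 2 | 0 | 11 |
| $SU(5)$ with **24**, **75** or **200** | $M_3,\ m_0,\ A_0$ | 2 | 0 | 11 |
| No-scale, $m_0=A_0=0$ | $m_{1/2}$ | 1 | 0 | 12 |
| Minimal anomaly mediation | $m_{3/2},\ m_0$ | 2 | I | 14 |
| Pure anomaly mediation | $m_{3/2}$ | 1 | II | 18 |
| Dilaton domination | $m_{1/2}$ | 1 | II | 18 |
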